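\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\U{\mathcal{U}}
\def\M{\mathcal{M}}
\def\ZP{\mathbf{Z}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Monochromatic sums equal to powers]
{Monochromatic sums equal to powers:
\\
an exponential Rado theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite coloring of the natural numbers admits
distinct $x,y,z,w$ of the same color with $x+y=z^w$.
More generally, we show that the equation $a_1x_1+\ldots+a_nx_n=bz^w$
is partition regular exactly when $a_1,\ldots,a_n,-b$ satisfy Rado's condition.
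The proof uses a tensor product construction resembling that of Di Nasso and Ragosta,
with means in the role of ultrafilters, and combines it with
Hal\'asz's theorem and Weyl's inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Which equations have a monochromatic solution in every finite coloring
of the natural numbers? Schur's equation $x+y=z$ is the oldest example, and
for a single homogeneous linear equation the question was settled by R. Rado \cite{ra}.

\begin{itemize}
\item
\emph{Rado's Theorem} (1933).
Let $c_1,\ldots,c_m$ be nonzero integers. The equation $c_1x_1+\ldots+c_mx_m=0$
has a monochromatic solution in every finite coloring of $\N$ if and only if
some nonempty subfamily of the coefficients has sum zero.
\end{itemize}

The equations considered below may have constant solutions, such as $2+2=2^2$.
We discard these, and call an equation \emph{partition regular} if
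every finite coloring of $\N$ admits a \emph{non-constant} monochromatic solution.

P. Csikv\'ari, K. Gyarmati and A. S\'ark\"ozy \cite{cgs} showed that
$x+y=z^2$ is not partition regular (see also \cite{gl}), and asked about $x+y=zw$.
The latter equation is partition regular, as proved by V. Bergelson \cite{be2}
and N. Hindman \cite{hi}; a proof of Hindman's much stronger conjecture on
finite sums and products has recently been announced \cite{oa}.
M. Di Nasso and L. Luperi Baglini \cite{dl} proved that, for a fixed exponent $k\ge2$,
the equation $a_1x_1+\ldots+a_nx_n=bz^k$ is partition regular if and only if
some of the $a_i$ have sum zero.

Exponentiation entered the subject with A. Sisto \cite{si}
and with the following result of J. Sahasrabudhe \cite{sa}.

\begin{itemize}
\item
\emph{Sahasrabudhe's Theorem} (2018).
Every finite coloring of $\N$ admits $z,w>1$ such that $\{z,w,z^w\}$ is monochromatic.
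\end{itemize}

Much is now known about exponentiation alone or together with multiplication.
This includes a Rado-type criterion for a class of systems \cite{sa2},
infinite patterns \cite{dr,dr2}, further patterns for two colors \cite{abs},
and the partition regularity of the equations that set a product equal
to a tower of exponentials \cite{gp}. So, of the three equations
$$x+y=zw,\qquad xy=z^w,\qquad x+y=z^w,$$
the first two are partition regular. To our knowledge, the third
has remained undecided.\footnote
{~We have not found this question posed in print. It is the remaining
case of the problem of \cite{cgs} when exponentiation is
admitted as a third operation.}

Two facts point to a negative answer. First, $x+y=z^k$ fails to be partition regular
for every fixed $k\ge 2$. Second, the system $x+y=t=z^w$ is not partition regular,
so the common value of the two sides cannot be given the color of the
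unknowns.\footnote
{~Color a number by its residue modulo $3$ and by whether it is a cube.
A monochromatic solution consists of multiples of $3$. Then $t=z^w$ is a cube,
and hence so are $x$ and $y$, against Fermat's Last Theorem for the exponent $3$.
We believe that obstructions of this kind were first noticed in \cite{sa}.}
Nevertheless the answer is positive, and it is part of a complete criterion.

\begin{itemize}
\item
\emph{Main Theorem.}
Let $a_1,\ldots,a_n,b$ be nonzero integers. The equation
\begin{equation}\tag{E}
a_1x_1+\ldots+a_nx_n=b\,z^w
\end{equation}
in the unknowns $x_1,\ldots,x_n,z,w$ is partition regular if and only if
\begin{equation}\tag{R}
\sum_{i\in I}a_i\in\{0,b\}\quad\text{for some nonempty } I\subseteq\{1,\ldots,n\}.
\end{equation}
If (R) holds and $n\ge2$, then the monochromatic solution can be taken
with pairwise distinct entries.
\end{itemize}

Note that (R) is Rado's condition for $a_1x_1+\ldots+a_nx_n=bt$.
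For instance, $x+y=z^w$ and $x+y=2z^w$ are partition regular,
while $x+y=3z^w$ and $2x+3y=z^w$ are not.
When $n=1$, the sufficiency of (R) is Sahasrabudhe's Theorem,
and when the sum in (R) is $0$, it can also be obtained with the methods of \cite{dl}.
The new parts are the case where $n\ge2$ and the sum is $b$, and the necessity of (R).

Our argument has a parallel in the proof of Sahasrabudhe's Theorem by M. Di Nasso and
M. Ragosta \cite{dr}. They take a color $A$ in the image of a tensor product
of ultrafilters under $(n,m)\mapsto 2^nm$. This attaches to $A$ a set $\widehat A$
of exponents, and turns multiplication by $2^x$ into a shift of $\widehat A$.
The point is then to find a return time $x$ of $\widehat A$ inside $A$ itself.
We work with the map $(v,\xi)\mapsto\xi^v$,
which turns raising to the power $w$ into the shift $v\mapsto vw$.
As we cannot work among perfect powers, our $\widehat A$ records the \emph{density}
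of $A$ among the integers that are close to $\xi^v$ in size and in residue.
Accordingly, the tensor product is one of means.

The paper has three sections. In Section 1 we construct this tensor product
and show that some color contains infinitely many of its own return times.
In Section 2 we use Fourier analysis to pass from return times to solutions of (E).
This gives the sufficiency of (R), also with a tower of any height in place of $z^w$
(see Corollary \ref{cor-towers}). In Section 3 we prove that (R) is necessary.

\smallskip
Throughout, $\N=\{1,2,\ldots\}$, $e(t)=e^{2\pi it}$, $\|t\|$ is the distance from
$t$ to $\Z$, and $a:=|a_1|+\ldots+|a_n|$. Sets are identified with their indicator
functions. A \emph{mean} is a positive linear functional on bounded functions that
takes the value $1$ on the constant $1$.

\medskip
\section{Choosing the color: a tensor product of means}

We fix a nonprincipal ultrafilter $\U$ on $\N$; the symbols $\lim_N$, $\lim_K$
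and $\lim_P$ denote limits along $\U$.
As commutative semigroups are amenable, we can also fix a mean $\M$ on $\N$ with
$\M_v\,g(vw)=\M_v\,g(v)$ for all bounded $g$ and all $w\in\N$.

Let $P\ge2$. Call a natural number \emph{smooth} if all its prime factors
are at most $P$, and put
$$Q:=\prod_{p\le P}p,\qquad \ZP:=\prod_{p\le P}\Z_p,\qquad
G:=\ZP\times\R,\qquad G^+:=\ZP\times(0,\infty),$$
where $\Z_p$ is the ring of $p$-adic integers. The dependence on $P$ is left implicit.
The ring $G$ contains $\Z$ diagonally, and carries the product of the Haar probability
on $\ZP$ with Lebesgue measure. We write its elements as $x=(x',x'')$.
A \emph{box} is a set $(c+d\ZP)\times J$, where $d$ is smooth and
$J\subset(0,\infty)$ is a compact interval. The sets
$$U_k:=Q^k\ZP\times[-2^{-k},2^{-k}]$$
form a basis of neighborhoods of $0$. We call $\eta\in G^+$ \emph{regular} if none of
its $p$-adic coordinates is zero. Almost every point is regular.

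\begin{proposition}\label{prop-powers}
Let $w\in\N$ and let $\eta\in G^+$ be regular. Let $D$ be the smooth number such that
$w(\eta')^{w-1}$ is $D$ times a unit of $\ZP$, and let $\kappa:=w(\eta'')^{w-1}$.
\begin{enumerate}
\item
For large $k$, the map $x\mapsto x^w$ carries the uniform probability on
$\eta'+Q^k\ZP$ to the uniform probability on $(\eta')^w+DQ^k\ZP$.
\item
For large $k$, it carries the uniform probability on $\eta+U_k$ to an absolutely
continuous measure. The $L^1$-distance of this measure from the uniform probability on
$\eta^w+\big(DQ^k\ZP\times[-\kappa2^{-k},\kappa2^{-k}]\big)$
tends to $0$ as $k\to\infty$.
\item
In $G^+$, the preimage of a null set under $x\mapsto x^w$ is null.
\end{enumerate}
\end{proposition}

\begin{proof}
(1). If $QD$ divides $Q^k$, then the binomial theorem gives
$$(\eta'+Q^kh)^w=(\eta')^w+w(\eta')^{w-1}Q^k\big(h+Qg(h)\big)$$
for a polynomial $g$ over $\ZP$. The map $h\mapsto h+Qg(h)$ is an isometry in each
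$p$-adic coordinate. So it permutes the residues modulo every smooth number,
and preserves the Haar measure.

(2). Combine (1) with the fact that the real function $x^w$ has derivative
$\kappa+o(1)$ on $[\eta''-2^{-k},\eta''+2^{-k}]$.

(3). The regular points are covered by countably many sets $\eta+U_k$ as in (2).
\end{proof}

We now define the local density of a set of integers. For $M>0$ and $m\in\Z$,
let $\iota_M(m):=(m,m/M)\in G$. The map $\iota_M$ is additive, and
$\iota_M(m)^w=\iota_{M^w}(m^w)$.
By a \emph{test function} we mean a linear combination of products of a box with a
continuous function on $G^+$. For a test function $h$, the Riemann sums
$M^{-1}\sum_m|h(\iota_M(m))|$ tend to $\int|h|$ as $M\to\infty$,
and test functions are dense in $L^1(G^+)$.
Hence for every bounded $f:\N\to\R$ and every $v\in\N$ there is a unique
$f_v\in L^\infty(G^+)$ such that
\begin{equation}\label{eq-density}
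\int_{G^+}f_v\,h\ =\ \lim_N\ \frac1{N^v}\sum_{m\in\N}f(m)\,h\big(\iota_{N^v}(m)\big)
\end{equation}
for all test functions $h$. The map $f\mapsto f_v$ is linear and positive,
it fixes the constants, and it vanishes on finite sets. For $A\subseteq\N$ we
take Borel representatives $A_v:G^+\to[0,1]$.

Next, for $K\in\N$ let $\rho:=Q^{-3K}$, and let $\mu_K$ be the law of the random
point $\xi=(du,ds)\in G^+$, where $d,u,s$ are independent and
\begin{itemize}
\item $d$ is uniform on the set $\{\prod_{p\le P}p^{e_p}\mid K<e_p\le 2K\}$;
\item $u$ is uniform on $1+Q^K\ZP$;
\item $s$ has density proportional to $1/s$ on $[\rho,2\rho]$.
\end{itemize}
The measure $\mu_K$ is absolutely continuous, and its support shrinks to $0$
as $K\to\infty$. Our tensor product is the mean
$$\E\,\Phi\ :=\ \M_v\ \lim_P\ \lim_K\ \int\Phi(v,P,\xi)\,d\mu_K(\xi),$$
defined on bounded functions $\Phi$ that are measurable in $\xi$.
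Since $\mu_K$ does not depend on $v$, the mean $\E$ is invariant under
each substitution $v\mapsto vw$. Finally, we put
$$\widehat f(v):=f_v(\xi^v),\qquad \m(f):=\E\,\widehat f(v),\qquad
\varphi_A(j/l):=\E\big[\widehat A(vj)\,\widehat A(vl)\big]\quad(j,l\in\N),$$
where the arguments $P$ and $\xi$ of $\widehat f(v)$ are not displayed.
By Proposition \ref{prop-powers}\,(3), the choice of representatives does not
affect $\m$ or $\varphi_A$.
Thus $\m$ is a mean on $\N$ that vanishes on finite sets; it is analogous
to the image ultrafilter of \cite{dr}.
By invariance, $\varphi_A:\Q_{>0}\to[0,1]$ is well defined.

The sufficiency of (R) splits into the next two results.

\begin{theorem}\label{theorem-solutions}
Assume that $n\ge2$ and that {\rm(R)} holds. Let $A,F\subseteq\N$ have the property:
\begin{itemize}
\item[($\star$)]
$F$ is infinite, and there is $\beta>0$ with $\varphi_A(w)\ge\beta$ for all $w\in F$.
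\end{itemize}
Then there is $w\in F$ for which {\rm(E)} has solutions with
$x_1,\ldots,x_n,z\in A$ pairwise distinct and all arbitrarily large.
\end{theorem}

\begin{theorem}\label{theorem-color}
Let $\N=C_1\cup\ldots\cup C_r$ be a finite coloring and let $k_1,\ldots,k_r\in\N$.
Then there are $i$ and $\beta>0$ such that
$\varphi_{C_i}(w^{k_i})\ge\beta$ for infinitely many $w\in C_i$.
\end{theorem}

\begin{corollary}\label{cor-towers}
Let $n,m\ge2$ and assume {\rm(R)}. Then in every finite coloring of $\N$ the equation
$$a_1x_1+\ldots+a_nx_n=b\,z_1^{z_2^{\cdot^{\cdot^{z_m}}}}$$
has a monochromatic solution with pairwise distinct entries.
\end{corollary}

\begin{proof}
In each infinite color $C_i$ choose distinct elements $z_3,\ldots,z_m$,
and let $k_i$ be their tower. If $m=2$, or if $C_i$ is finite, let $k_i=1$.
Take $i$ and $\beta$ from Theorem \ref{theorem-color}, and apply
Theorem \ref{theorem-solutions} to $A=C_i$ and
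$$F=\{z_2^{k_i}\mid z_2\in C_i\setminus\{z_3,\ldots,z_m\},\
\varphi_A(z_2^{k_i})\ge\beta\}.\qedhere$$
\end{proof}

The case $m=2$, together with Sahasrabudhe's Theorem for $n=1$,
is the positive half of the Main Theorem.

Theorem \ref{theorem-solutions} is proved in Section 2.
For Theorem \ref{theorem-color} we need the following classical result \cite{ha}.

\begin{itemize}
\item
\emph{Hal\'asz's Theorem} (1968).
Let $g:\N\to\mathbb C$ be completely multiplicative with $|g|\le1$. If
$\sum_p\big(1-\re(g(p)p^{-it})\big)/p=\infty$ for every $t\in\R$,
then $g$ has mean zero, that is, $\sum_{m\le X}g(m)=o(X)$.
\end{itemize}

We use it in a standard form: \emph{if $g(p)^q=1$ for some fixed $q\in\N$ and all large primes $p$,
and $g$ does not have mean zero, then $\sum_{g(p)\ne1}1/p<\infty$.}
Indeed, the series above converges for some $t$. Since
$1-\re(\omega^q)\le q^2(1-\re\omega)$ for $|\omega|=1$, so does
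$\sum_p(1-\cos(qt\log p))/p$. This forces $t=0$, because Riemann's zeta function has
no pole at $1+iqt$ for $t\ne0$. Finally, $1-\re g(p)$ is bounded away
from zero on the large primes with $g(p)\ne1$.

\begin{proposition}\label{prop-positive}
If $\varphi$ is a real positive definite function on the multiplicative
group $\Q_{>0}$, then its restriction to $\N$ satisfies $\m(\varphi)\ge0$.
\end{proposition}

\begin{proof}
Fix $v$, and let $D$ be its largest smooth divisor.
By Proposition \ref{prop-powers}\,(1), for large $K$ the variable $u^v$
is uniform on $1+DQ^K\ZP$. Moreover, $s^v$ has density proportional to $1/s$ on
$[\rho^v,(2\rho)^v]$. So the density of $\xi^v$ is a test function, and
\eqref{eq-density} gives
$$\int f_v(\xi^v)\,d\mu_K(\xi)=\lim_N S_{P,K,N}(f).$$
Here $S_{P,K,N}(f)$ is the expected value of $f(d^vm)$, where $d$ is as in the
definition of $\mu_K$, and $m$ is drawn independently, with probability
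proportional to $1/m$, from
$$J:=\{m\in\N\mid m\equiv1 \bmod DQ^K,\ (\rho N)^v\le m\le(2\rho N)^v\}.$$

By Bochner's theorem, $\varphi(m)=\int\chi(m)\,d\sigma(\chi)$ for a finite positive
measure $\sigma$ on the compact group of completely multiplicative
functions $\chi$ of modulus $1$. We claim that for every such $\chi$,
\begin{equation}\label{eq-liminf}
\liminf_{P\to\infty}\ \liminf_{K\to\infty}\ \liminf_{N\to\infty}\
\re S_{P,K,N}(\chi)\ \ge\ 0.
\end{equation}
Given the claim, three applications of Fatou's lemma yield \eqref{eq-liminf} for
$\varphi$. Hence $\lim_P\lim_K\int\widehat\varphi(v)\,d\mu_K\ge0$ for every $v$,
and it only remains to apply $\M$.

To prove the claim, note that $S_{P,K,N}(\chi)$ is the product of the expected values
of $\chi(d)^v$ and of $\chi(m)$.
Suppose first that $\chi(p)^v\ne1$ for some prime $p$. When $P\ge p$, the first expected value
has the factor $K^{-1}\sum_{K<j\le2K}\chi(p)^{vj}$, which tends to $0$
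as $K\to\infty$, and \eqref{eq-liminf} follows.
So we can assume that $\chi^v=1$. Then the first expected value is $1$, and there are two cases.

If $\chi\overline\psi$ has mean zero for every Dirichlet character $\psi$,
then by orthogonality $\chi$ has mean zero on the class $1$ modulo $DQ^K$.
By partial summation, the expected value of $\chi(m)$ tends to $0$ as $N\to\infty$.

Otherwise, by Hal\'asz's Theorem, there is a Dirichlet character $\psi$ such that the set
$\mathcal P:=\{p\mid\chi(p)\ne\psi(p)\}$ has a finite sum of reciprocals.
Let $P$, and then $K$, be so large that the modulus of $\psi$ divides $Q^K$.
Every $m\in J$ has $\psi(m)=1$ and has no prime factor up to $P$. So $\chi(m)=1$
unless $m$ is divisible by some $p\in\mathcal P$ with $p>P$.
Such a prime divides at most $|J|/p+1$ elements of $J$; the number of primes
up to $\max J$ is $o(|J|)$; and the weights $1/m$ vary on $J$ by a factor at most $2^v$.
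Therefore the probability that $\chi(m)\ne1$ is at most
$$2^v\sum_{p\in\mathcal P,\ p>P}\frac1p\ +\ o(1)\qquad(N\to\infty).$$
The sum tends to $0$ as $P\to\infty$, so the left side of \eqref{eq-liminf} equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-color}]
For $A\subseteq\N$, $j_1,\ldots,j_k\in\N$ and $c_1,\ldots,c_k\in\mathbb C$,
the Cauchy--Schwarz inequality and the invariance of $\E$ give
$$\sum_{s,t}c_s\overline{c_t}\,\varphi_A(j_s/j_t)
=\E\,\Big|\sum_sc_s\widehat A(vj_s)\Big|^2
\ge\m(A)^2\,\Big|\sum_sc_s\Big|^2.$$
Finitely many rationals have a common denominator, so this says that
$\varphi_A-\m(A)^2$ is positive definite on $\Q_{>0}$.

Let $\mathcal I:=\{i\mid\m(C_i)>0\}$, which is nonempty, and put
$$\varphi(q):=\prod_{i\in\mathcal I}\varphi_{C_i}(q^{k_i}),\qquad
\beta:=\frac12\prod_{i\in\mathcal I}\m(C_i)^2.$$
Positive definite functions are closed under sums, products, and composition with
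$q\mapsto q^k$. Expanding the product, we see that $\varphi-2\beta$ is positive definite.
By Proposition \ref{prop-positive}, $\m(\varphi)\ge2\beta$.
Since $\varphi\le1$, the set $B:=\{w\in\N\mid\varphi(w)\ge\beta\}$
satisfies $\m(B)\ge\beta$. Choose $i$ with $\m(C_i\cap B)>0$.
Then $i\in\mathcal I$, the set $C_i\cap B$ is infinite, and each of its elements $w$
satisfies $\varphi_{C_i}(w^{k_i})\ge\varphi(w)\ge\beta$.
\end{proof}

\begin{remark}
Multiplying the correlations of all the dense colors, in order to find one that
contains its own return times, is an idea of V. Bergelson \cite{be};
a related choice of color underlies \cite{dr}.
The use of Bochner's theorem to reduce a coloring problem to multiplicative functions
comes from \cite{fh}, and the additional average over dilations from \cite{fkm}.
\end{remark}

\medskip
\section{From return times to solutions}

In this section we prove Theorem \ref{theorem-solutions}. We first solve (E)
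in the ring $G$, at points where $A$ is dense, and then lift the solution to $\N$.

Given $g:G^+\to[0,1]$ and $\delta>0$, call $x$ a \emph{$\delta$-point} of $g$ if
$g(x)\ge\delta$ and the average of $|g-g(x)|$ over $x+U_k$ tends to $0$ as $k\to\infty$.
The sets $x+U_k$ are the balls of radius $2^{-k}$ for a metric on $G$ in which the Haar measure is doubling.
So, by the Lebesgue differentiation theorem \cite[Ch.~1]{he},
almost every $x$ with $g(x)\ge\delta$ is a $\delta$-point, when $g$ is measurable.

\begin{proposition}\label{prop-local}
Assume {\rm(R)} and $(\star)$, and let $\delta:=\beta/2$.
For every $L\in\N$ there are $v\in\N$ and a set $W\subseteq F\setminus\{1\}$ of size $L$
such that the following holds for arbitrarily large $P$.
There are a regular $\delta$-point $\eta$ of $A_v$ and, for each $w\in W$,
$\delta$-points $\zeta_{w,1},\ldots,\zeta_{w,n}$ of $A_{vw}$ with
$$a_1\zeta_{w,1}+\ldots+a_n\zeta_{w,n}=b\,\eta^w.$$
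\end{proposition}

\begin{proof}
For $w\in F$, let $Y_w$ be the indicator of the event that $\widehat A(v)\ge\delta$ and
$\widehat A(vw)\ge\delta$. Since $\widehat A(v)\widehat A(vw)\le Y_w+\delta$,
we have $\E\,Y_w\ge\delta$. Take a finite set of more than $L/\delta$ elements of $F\setminus\{1\}$.
The sum of the corresponding $Y_w$ has mean greater than $L$, so
$\E\prod_{w\in W}Y_w>0$ for some subset $W$ of size $L$.
By the definition of $\E$, there is $v$ such that, for arbitrarily large $P$,
$$\lim_K\int\prod_{w\in W}Y_w\ d\mu_K>0.$$

Fix such a $P$. Let $B_w$ be the set of $\delta$-points of $A_{vw}$, and let $\Omega$
be the set of regular $\delta$-points $\eta$ of $A_v$ such that $\eta^w\in B_w$
for all $w\in W$. By Proposition \ref{prop-powers}\,(3), the last inequality says that
$\lim_K\mu_K\{\xi\mid\xi^v\in\Omega\}>0$. The law of $\xi^v$ is absolutely continuous and
its support shrinks to $0$. Hence $\Omega$ has positive measure in every
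neighborhood of $0$. By Proposition \ref{prop-powers}\,(3) again, so does each $B_w$.

Take $I$ as in (R), and let $a^*:=\sum_{i\notin I}a_i$. Note that
division by a nonzero integer is defined and continuous on a neighborhood of $0$ in $G$.

\smallskip
\emph{Case 1: $\sum_{i\in I}a_i=b$.}
Let $\Omega_0\subseteq\Omega$ have finite positive measure.
The image of the Haar measure on $\Omega_0$ under $\eta\mapsto\eta^w$ has a density
$g\in L^1(G)$ that vanishes almost everywhere outside $B_w$.
As translation is continuous in $L^1(G)$, the set
$\{\eta\in\Omega_0\mid\eta^w-t\notin B_w\}$ has measure
$$\int_{G\setminus B_w}g(x+t)\,dx\ \longrightarrow\ 0\qquad\text{as } t\to0.$$
So if we pick points $y_w\in B_w$ close enough to $0$, then some $\eta\in\Omega_0$
satisfies $\eta^w-a^*y_w/b\in B_w$ for all $w\in W$.
Put $\zeta_{w,i}:=\eta^w-a^*y_w/b$ for $i\in I$, and $\zeta_{w,i}:=y_w$ for $i\notin I$.

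\smallskip
\emph{Case 2: $\sum_{i\in I}a_i=0$.}
Fix $j\in I$. By Steinhaus' theorem, each set $B_w-B_w$ is a neighborhood of $0$.
So if $\eta\in\Omega$ and $y_w\in B_w$ are close enough to $0$, then for each $w\in W$
$$(b\,\eta^w-a^*y_w)/a_j=s_w-t_w\qquad\text{for some } s_w,t_w\in B_w.$$
Put $\zeta_{w,j}:=s_w$, $\zeta_{w,i}:=t_w$ for $i\in I\setminus\{j\}$,
and $\zeta_{w,i}:=y_w$ for $i\notin I$.
\end{proof}

The reason for asking for many exponents at once is the following. For a single $w$, the set $A$
may correlate with a phase $e(\theta z^w)$ that is not detected by $A_v$.
But such phases of different degrees are almost orthogonal, so this cannot happen
for every $w\in W$. The orthogonality comes from the next estimate
(see, \emph{e.g.}, \cite[\S 4]{gt}).

\begin{itemize}
\item
\emph{Weyl's Inequality.}
For all $w\in\N$ and $\varepsilon>0$ there is $d_0(w,\varepsilon)$ with the following property.
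Let $g(h)=\alpha h^w+\ldots$ be a real polynomial of degree at most $w$.
If $\big|\sum_{h=1}^He(g(h))\big|\ge\varepsilon H$, then
$\|d\alpha\|\le d_0(w,\varepsilon)H^{-w}$ for some integer $1\le d\le d_0(w,\varepsilon)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theorem-solutions}]
\emph{Step 1: the parameters.} Let
$$\delta:=\frac\beta2,\qquad
\varepsilon:=\frac\delta2\Big(\frac{\delta}{2a|b|}\Big)^n,\qquad L>\frac2{\varepsilon^2}.$$
Take $v$ and $W$ from Proposition \ref{prop-local}. Then take an admissible $P$ that exceeds
$|b|$ and all the numbers $d_0(w,\varepsilon^2/2)$ for $w\in W$.
Let $\eta$ and $\zeta_{w,i}$ be the resulting points, and let $\gamma:=A_v(\eta)\ge\delta$.

For $w\in W$, let $D_w$ and $\kappa_w$ be as in Proposition \ref{prop-powers}, and put
$$V_w:=D_wQ^k\ZP\times[-\kappa_w2^{-k},\kappa_w2^{-k}],\qquad
V'_w:=bD_wQ^k\ZP\times\Big[-\frac{\kappa_w2^{-k}}a,\frac{\kappa_w2^{-k}}a\Big].$$
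Since $|b|$ is smooth, the measure of $V_w$ is $a|b|$ times that of $V'_w$.
Also, $a_1V'_w+\ldots+a_nV'_w\subseteq bV_w$.
We fix $k$ so large that, for all $w\in W$ and all $i$:
\begin{enumerate}
\item[(i)]
the sets $\eta+U_k$, $\eta^w+V_w$ and $\zeta_{w,i}+V'_w$ are contained in $G^+$;
\item[(ii)]
the average of $A_{vw}$ over $\zeta_{w,i}+V'_w$ is greater than $\delta/2$;
\item[(iii)]
the average of $|A_v-\gamma|$ over $\eta+U_k$, and the $L^1$-distance in
Proposition \ref{prop-powers}\,(2), are both less than $\varepsilon/2$.
\end{enumerate}
Condition (ii) can be met because $\zeta_{w,i}$ is a $\delta$-point and,
for some $c$ independent of $k$, the set $V'_w$ is a subset of $U_{k-c}$ whose relative
measure does not depend on $k$.

From now on only $N$ varies, and implied constants may depend on everything chosen so far.
Let $M:=N^v$, and consider the finite sets
\begin{align*}
Z&:=\{z\in\N\mid\iota_M(z)\in\eta+U_k\},\\
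T_w&:=\{t\in\N\mid\iota_{M^w}(t)\in\eta^w+V_w\},\\
X_{w,i}&:=\{x\in A\mid\iota_{M^w}(x)\in\zeta_{w,i}+V'_w\}.
\end{align*}
Then $Z$ is an arithmetic progression of difference $Q^k$ with $|Z|\asymp M$,
and $T_w$ is one of difference $D_wQ^k$ with $|T_w|\asymp M^w$.
By \eqref{eq-density}, (ii), and the inequality $a\ge2$, for $\U$-many $N$ we have
\begin{equation}\label{eq-sizes}
\frac{\delta}{2a|b|}\,|T_w|\ \le\ |X_{w,i}|\ \le\ |T_w|.
\end{equation}
If $x_i\in X_{w,i}$ for all $i$, then $\iota_{M^w}(\sum_ia_ix_i)\in b(\eta^w+V_w)$.
As $|b|$ is smooth, it follows that
\begin{equation}\label{eq-inclusion}
a_1X_{w,1}+\ldots+a_nX_{w,n}\subseteq b\,T_w.
\end{equation}

\smallskip
\emph{Step 2: a good exponent.} For $\theta\in\R/\Z$ let
$$\nu_w(\theta):=\frac1{|Z|}\sum_{z\in Z\cap A}e(\theta z^w),\qquad
\lambda_w(\theta):=\frac\gamma{|T_w|}\sum_{t\in T_w}e(\theta t).$$
We claim that there is $w\in W$ such that, for $\U$-many $N$,
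\begin{equation}\label{eq-fourier}
\sup_\theta|\nu_w(\theta)-\lambda_w(\theta)|\le\varepsilon.
\end{equation}
Suppose not. Then for each $w\in W$ there are frequencies $\theta_w=\theta_w(N)$ with
\begin{equation}\label{eq-bad}
\lim_N|\nu_w(\theta_w)-\lambda_w(\theta_w)|\ge\varepsilon.
\end{equation}
Call $\theta_w$ \emph{major} if $\theta_w=c/d+\tau_N/M^w$ modulo $1$ for $\U$-many $N$,
where $c\in\Z$ and the smooth number $d$ are fixed, and the reals $\tau_N$ are bounded.

Assume that $\theta_w$ is major. Let $\tau:=\lim_N\tau_N$, and consider the continuous
character $h(x):=e(cx'/d+\tau x'')$ of $G$, where $x'$ is read modulo $d$.
By \eqref{eq-density}, $\lim_N\nu_w(\theta_w)$ is the average of $A_v(x)h(x^w)$ over
$\eta+U_k$, and $\lim_N\lambda_w(\theta_w)$ is the average of $\gamma h$ over
$\eta^w+V_w$. By (iii), the two averages differ by less than $\varepsilon$,
against \eqref{eq-bad}. So no $\theta_w$ is major.

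Summing a geometric series gives $|\lambda_w(\theta)|\le(2|T_w|\,\|D_wQ^k\theta\|)^{-1}$.
Since $\theta_w$ is not major, we get $\lim_N\lambda_w(\theta_w)=0$, and hence
\begin{equation}\label{eq-large}
\lim_N|\nu_w(\theta_w)|\ge\varepsilon\qquad\text{for all } w\in W.
\end{equation}
On the other hand, for $w>w'$ in $W$ we have
\begin{equation}\label{eq-orthogonal}
\lim_N\ \frac1{|Z|}\Big|\sum_{z\in Z}e(\theta_wz^w-\theta_{w'}z^{w'})\Big|
\le\frac{\varepsilon^2}2.
\end{equation}
Indeed, write the elements of $Z$ as $z_0+Q^kh$ with $1\le h\le|Z|$.
The phase is a polynomial in $h$ whose coefficient of degree $w$ is $Q^{kw}\theta_w$.
If \eqref{eq-orthogonal} failed, then for $\U$-many $N$ Weyl's Inequality would give $d\le P$ with
$\|dQ^{kw}\theta_w\|=O(M^{-w})$. We can take $d$ independent of $N$, and $dQ^{kw}$ is smooth.
So $\theta_w$ would be major.

Choose numbers $c_w=c_w(N)$ of modulus $1$ with $c_w\nu_w(\theta_w)\ge0$.
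By \eqref{eq-large}, the Cauchy--Schwarz inequality, and \eqref{eq-orthogonal},
$$(L\varepsilon)^2\ \le\ \lim_N\frac1{|Z|}\sum_{z\in Z}
\Big|\sum_{w\in W}c_w\,e(\theta_wz^w)\Big|^2\ \le\ L+\frac{L^2\varepsilon^2}2.$$
This contradicts $L>2/\varepsilon^2$, and the claim is proved.

\smallskip
\emph{Step 3: the count.} Fix $w$ as in the claim, and let $N$ be large and satisfy
\eqref{eq-sizes} and \eqref{eq-fourier}.
Let $\mathcal N$ be the number of solutions of (E) with $z\in Z\cap A$ and $x_i\in X_{w,i}$,
and let $g_i(\theta):=\sum_{x\in X_{w,i}}e(-a_i\theta x)$. By orthogonality,
$$\frac{\mathcal N}{|Z|}=\int_0^1\nu_w(b\theta)\prod_{i=1}^ng_i(\theta)\,d\theta.$$
With $\lambda_w$ in place of $\nu_w$, by \eqref{eq-inclusion} and \eqref{eq-sizes}
the integral equals
$$\frac\gamma{|T_w|}\prod_{i=1}^n|X_{w,i}|\ \ge\ 2\varepsilon\,|T_w|^{n-1}.$$
To bound the error made in this replacement, use \eqref{eq-fourier},
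the Cauchy--Schwarz inequality and Parseval's identity for $g_1$ and $g_2$,
and the trivial bound for the other $g_i$. The error is at most
$$\varepsilon\,|X_{w,1}|^{1/2}|X_{w,2}|^{1/2}\prod_{i\ge3}|X_{w,i}|
\ \le\ \varepsilon\,|T_w|^{n-1}.$$
Therefore $\mathcal N\ge\varepsilon|Z||T_w|^{n-1}$.

Since $bz^w\ne0$, at most $n^2|Z||T_w|^{n-2}$ of these solutions have
$x_i=x_j$ for some $i\ne j$. Finally, $z\asymp M$ and $x_i\asymp M^w$ with $w\ge2$.
So for arbitrarily large $N$ we obtain solutions with pairwise distinct
$x_1,\ldots,x_n,z\in A$, all of which tend to infinity with $N$.
\end{proof}

\begin{remark}
Restricting $z$ to a progression on which its powers become uniformly distributed is a
standard device. It appears, for instance, in the theorem of A. Khalfalah and
E. Szemer\'edi \cite{ks} that $x+y=z^2$ has solutions with $x\ne y$ of the same color,
where the color of $z$ is not controlled.
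\end{remark}

\medskip
\section{The necessity of Rado's condition}

We now complete the proof of the Main Theorem.

\begin{theorem}\label{theorem-necessity}
If {\rm(R)} fails, then {\rm(E)} is not partition regular.
\end{theorem}

Rado's proof for linear equations colors a number by its last nonzero digit in a large
prime base. This would also work for (E) if we knew that the common digit is $1$,
because then $z^w$ would have the same digit as $z$.
We force the digit of $w$ to be $1$ by reading it off the ratio $\log(z^w)/\log z$.
For this we need Kronecker's approximation theorem with a crude bound.
The proof follows the classical moment method of Bohr and Jessen.

\begin{proposition}\label{prop-kronecker}
Let $\chi$ be a completely multiplicative function of modulus $1$ and let $\varepsilon>0$.
For every large integer $H$ there is $t\in[0,\exp(\exp H)]$ such that
$|m^{it}-\chi(m)|\le\varepsilon$ for all $m\le H$.
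\end{proposition}

\begin{proof}
Let $k:=H^3$, $T:=\exp(\exp H)$, and $g(t):=\sum_{m\le H}\overline{\chi(m)}m^{it}$. Then
$$g(t)^k=\sum_{m\le H^k}c_m\overline{\chi(m)}m^{it},\qquad
\text{where } c_m\ge0 \text{ and }\sum_mc_m=H^k.$$
At most $(k+1)^H$ of the $c_m$ are nonzero, so $\sum_mc_m^2\ge H^{2k}(k+1)^{-H}$.
Distinct $m,m'\le H^k$ satisfy $|\log(m/m')|\ge H^{-k}$. Hence, for large $H$,
$$\frac1T\int_0^T|g(t)|^{2k}dt\ \ge\ H^{2k}\Big((k+1)^{-H}-\frac{2H^k}T\Big)
\ \ge\ \frac{H^{2k}}{2(k+1)^H}.$$
So $|g(t)|\ge H-O(H^{-1}\log H)$ for some $t\in[0,T]$.
The term $m=1$ of $g(t)$ is $1$. Therefore
$|1+\overline{\chi(m)}m^{it}|\ge|g(t)|-(H-2)\ge2-o(1)$ uniformly for $2\le m\le H$,
and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-necessity}]
Fix a prime $p>a+|b|$, and let $\omega(m)\in(\Z/p\Z)^\times$ be the last nonzero digit of
$m$ in base $p$. Composing $\omega$ with an injective character of $(\Z/p\Z)^\times$,
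we get a completely multiplicative $\chi$ such that
$|\chi(m)-1|>4/p$ whenever $\omega(m)\ne1$.

Let $T_0:=1$ and $T_{j+1}:=\exp T_j$, and let $\ell(m)$ be the least $j$ with
$m\le T_j$.\footnote
{~The use of iterated logarithms to forbid exponential patterns is due to
Sahasrabudhe \cite{sa}.}
By Proposition \ref{prop-kronecker}, for every large $j$ there is
$t_j\in[0,T_{j-3}]$ such that
\begin{equation}\label{eq-kronecker}
|m^{it_j}-\chi(m)|\le1/p\qquad\text{for all } m\le T_{j-5}.
\end{equation}
Put $q:=1+1/(2a)$, and fix $h\in\N$ with $q^{h-1}\ge2a$.
Split the unit circle into finitely many arcs of length at most $1/p$.
Let $N_0$ be large in terms of these data. Give each $m\le N_0$ a color of its own,
and color each $m>N_0$ according to:
\begin{enumerate}
\item the digit $\omega(m)$;
\item the residue of $\lfloor\log_qm\rfloor$ modulo $h$;
\item the residue of $\ell(m)$ modulo $5$;
\item the arc that contains $(\log m)^{it_{\ell(m)}}$.
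\end{enumerate}
Suppose that $x_1,\ldots,x_n,z,w$ is a non-constant monochromatic solution of (E).
Then all its entries exceed $N_0$. Let $X:=\max_ix_i$.

By (2), each $x_i$ is either within $X/(2a)$ of $X$, or is at most $X/(2a)$.
So $\sum_ia_ix_i$ is within $X/2$ of $X\sum_{i\in I}a_i$ for a nonempty set $I$.
Since (R) fails, $\sum_{i\in I}a_i$ is a nonzero integer. Thus $X/2\le|b|z^w\le aX$, and
\begin{equation}\label{eq-size}
\log X=w\log z+O(1),
\end{equation}
where the constant depends only on $a$ and $b$.

We have $\ell(w)<\ell(z)$. Otherwise $\log z<w$, and \eqref{eq-size} gives
$w<\log X\le e^w$. Then $\ell(X)-\ell(w)\in\{1,2\}$, against (3).
So, with $j:=\ell(z)$, it follows from (3) that $w\le T_{j-5}\le\log z$.
Now \eqref{eq-size} gives $z\le X\le e^z$. Hence $\ell(X)\in\{j,j+1\}$, and $\ell(X)=j$ by (3).

Let $t:=t_j$, so that $t\le T_{j-3}<\log\log z$. By \eqref{eq-size},
$$t\log\log X=t\log w+t\log\log z+O\Big(\frac{\log\log z}{\log z}\Big),$$
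and the error is at most $1/p$ because $N_0$ is large.
Together with (4), this gives $|w^{it}-1|\le2/p$.
By \eqref{eq-kronecker} we get $|\chi(w)-1|\le3/p$, and so $\omega(w)=1$.

By (1), all the entries of the solution have last nonzero digit $1$, and so does $z^w$.
Let $I'$ be the set of indices $i$ for which the $p$-adic valuation of $x_i$ is least.
Neither $\sum_{i\in I'}a_i$ nor $b$ is divisible by $p$.
Dividing (E) by the largest possible power of $p$, we obtain
$\sum_{i\in I'}a_i\equiv b\pmod p$. Since $p>a+|b|$, this means that
$\sum_{i\in I'}a_i=b$, contrary to the failure of (R).
\end{proof}

\begin{remark}
The proof above uses that the exponent is a single unknown.
We do not know whether (R) is also necessary in Corollary \ref{cor-towers} when $m\ge3$,
nor whether the Main Theorem has an analogue for systems of equations.
\end{remark}

\end{document}
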